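\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbf F}
\newcommand{\E}{\mathbb F}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P}\Omega}

\begin{document}

\title{The invariably generating graph of a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garzoni asked whether the invariably generating graph of a finite simple group is connected once its isolated vertices are removed. We show that the answer is negative: for $\Sp_4(2^f)$, $f\geq 2$, the graph has exactly two components. The main result of the paper is that this is the only infinite family of counterexamples. For every other sufficiently large finite simple group the graph is connected, with diameter at most $9$.
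\end{abstract}

\maketitle

\section{Introduction}

Two elements $x,y$ of a finite group $G$ \emph{invariably generate} $G$ if $\langle x^g,y^h\rangle=G$ for all $g,h\in G$. The notion comes from Dixon's work \cite{Dix} on the computation of Galois groups, where elements are known only up to conjugacy. Every finite simple group has such a pair of elements, by \cite{GM2} and \cite{KLS}. (Simple groups are always assumed to be nonabelian.)

\subsection{The invariably generating graph}
Following Garzoni \cite{Ga1}, join two conjugacy classes of $G$ by an edge when their representatives invariably generate $G$, and let $\Xi(G)$ be the graph that remains after deleting the isolated vertices. Garzoni proved that $\Xi(A_n)$ is connected with diameter at most $6$, and asked whether $\Xi(G)$ is connected for every finite simple group $G$ \cite[Question 1.6]{Ga1}. The groups $\mathrm{PSL}_2(q)$ were treated in \cite{Ga2}, and to our knowledge no other infinite family has been settled. Our first result answers the question.

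\begin{theorem}\label{thm:counter}
\begin{enumerate}
\item For every $f\geq2$, the graph $\Xi(\Sp_4(2^f))$ has exactly two connected components, each of diameter at most $4$.
\item The graph $\Xi(\Sp_6(2))$ is disconnected.
\end{enumerate}
\end{theorem}

The main result says that, apart from this family, the answer is almost always positive.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ with the following property. If $G$ is a finite simple group with $|G|>N$, not isomorphic to any $\Sp_4(2^f)$, then $\Xi(G)$ is connected with diameter at most $9$.
\end{theorem}

\begin{corollary}
As $G$ ranges over all finite simple groups, the number of components of $\Xi(G)$ and their diameters are bounded by an absolute constant.
\end{corollary}

Theorem \ref{thm:counter}(2) shows that the hypothesis $|G|>N$ cannot be dropped. We do not compute $N$, nor determine the finitely many further exceptions. The proof of Theorem \ref{thm:main} depends on the Classification of Finite Simple Groups.

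\subsection{Some context}
The ordinary generating graph of a finite simple group is connected with diameter at most $2$ \cite{GK,BGK}. Theorem \ref{thm:main} is an invariable counterpart of this fact. Simplicity matters here, since the graph of a direct power of $\mathrm{PSL}_2(q)$ can have arbitrarily many components \cite{Ga2}.

Garzoni and McKemmie \cite{GMc} showed that, for most simple groups, a random element is almost always adjacent to one of at most six fixed elements. Connectivity concerns every edge, and the nonsemisimple elements that a probabilistic argument discards are decisive for it. For example, the paths that we construct in $\Sp_8(2^f)$, $\POm_8^+(q)$ and $F_4(2^f)$ pass through such elements. Harper \cite{Har} found pairs $\{x,x^\gamma\}$, with $\gamma$ an automorphism, that invariably generate $\Sp_4(2^f)$. These pairs lie in one of the two components of Theorem \ref{thm:counter}(1).

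\subsection{Methods}
We move each edge towards a fixed vertex by replacing an endpoint with an element that lies in fewer classes of maximal subgroups. In bounded rank we do this by deforming an arbitrary element along a torus that centralizes it (Lemma \ref{lem:deform}). For maximal tori, statements of this kind are due to Fulman--Guralnick \cite{FG} and Garzoni--McKemmie \cite{GMc}. In large rank we use elements with one very large irreducible constituent, as in \cite{GK}. This leads to a problem on signed partial sums, where we borrow from \cite{Ga1} the idea of exploiting a part of size one.

\section{Notation and preliminary results}

\subsection{Notation}
We represent vertices by elements, and write $x\sim y$ for adjacency. An \emph{overgroup} of $x$ is a maximal subgroup containing $x$, and overgroups are listed up to conjugacy. For a named subgroup $H$, such as $P_1$ or $\Or^+$ below, $x\in H$ means that some conjugate of $x$ lies in $H$. Thus $x\sim y$ if and only if there is no maximal subgroup $H$ with $x,y\in H$.

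We say that $z$ \emph{dominates} $x$ if $x\in H$ for every overgroup $H$ of $z$. In that case every neighbour of $x$ is a neighbour of $z$.

\begin{lemma}\label{lem:hub}
\begin{enumerate}
\item If every edge has an endpoint at distance at most $d$ from a fixed vertex, then $\Xi(G)$ is connected with diameter at most $2d+2$.
\item If all overgroups of some element $z$ meet the same conjugacy classes, then $\Xi(G)$ is connected with diameter at most $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear. In (2), at most one endpoint of an edge lies in an overgroup of $z$, so one endpoint is adjacent to $z$.
\end{proof}

\subsection{Classical groups}\label{sec:classical}
We lift elements to $\SL(V)$, $\SU(V)$, $\Sp(V)$ or $\Omega(V)$, and put $n=\dim V$. For subgroup structure we refer to \cite{KL}. The stabilizer of a totally singular $k$-space is denoted by $P_k$.

Let $V$ be symplectic or orthogonal, with $n=2m$. A nondegenerate $2k$-dimensional subspace has \emph{rank} $k$. In the orthogonal case it has \emph{type} $k^+$ or $k^-$; under orthogonal sums, ranks add and signs multiply. Its stabilizer is denoted by $N_k$ in the symplectic case, and by $N_k^\pm$ in the orthogonal case.

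We recall some standard facts \cite{Wall,LS}. An isometry is an orthogonal sum of orthogonally indecomposable \emph{blocks}. Each block is a sum of at most two indecomposable modules, of equal dimension. Write $J_j(f)$ for $\F_q[t]/(f^j)$, where $f$ is irreducible, and $f^*$ for the reciprocal of $f$. A block without eigenvalue $\pm1$ is one of the following:
\begin{itemize}
\item $J_j(f)$, where $f=f^*$ has degree $2d$; its type is $(jd)^\epsilon$ with $\epsilon=(-1)^j$;
\item $J_j(f)\oplus J_j(f^*)$, where $f\neq f^*$; its type is $(j\deg f)^+$.
\end{itemize}
We use these types in symplectic spaces too. Such blocks are determined up to isometry by their module structure, so the Krull--Schmidt theorem applies to them. Those of sign $+$, and sums of two isomorphic ones, contain an invariant totally singular subspace of half their dimension.

If $q$ is even, every element of $\Sp(V)$ lies in $\Or^+=\Or^+_{2m}(q)$ or in $\Or^-=\Or^-_{2m}(q)$ \cite{Dye}. Hence every edge has one endpoint in $\Or^+$ only, and the other in $\Or^-$ only. An element without eigenvalue $1$ preserves a unique quadratic form polarizing to the given form, and its sign is the product of the signs of the blocks.

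An \emph{extension field subgroup} (class $\mathcal C_3$) normalizes a field $\E$ of endomorphisms of prime degree $r$. For symplectic and orthogonal $V$, it is \emph{unitary} if the adjoint map is nontrivial on $\E$; then $r=2$. An element of the subgroup that is not $\E$-linear permutes cyclically the $r$ eigenspaces of $\E$ over the algebraic closure. It therefore has trace zero, and if $r=2$ and $q$ is even, all its Jordan blocks have even size.

\begin{lemma}\label{lem:E}
Let $n$ be even and $x\in\Omega(V)$, with $x\notin P_1$. Then each of the generalized eigenspaces $E_+,E_-$ for $1,-1$ is zero or an anisotropic plane on which $x$ is scalar, and $x$ has no other eigenvalue in $\F_q$. If $x\in N_1^+$, then $E_+\neq0$. \emph{(}We put $E_-=0$ for $q$ even.\emph{)}
\end{lemma}

\begin{proof}
The space $E_\pm$ is nondegenerate of even dimension, and $\pm x$ acts on it as a unipotent element of $\Omega(E_\pm)$. Such an element fixes a singular point if there is one, and is trivial otherwise. Eigenvectors for other eigenvalues are singular. Finally, an isometry of a hyperbolic plane that fixes no singular point is a reflection.
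\end{proof}

\subsection{Bounded rank: deformations}
Let $X$ be a simple algebraic group of adjoint type, $\sigma$ a Frobenius endomorphism with parameter $q$, and $G=(X_\sigma)'$. In this subsection the root system is fixed, all constants may depend on it, and $q$ is large.

We use the theorem of Larsen and Pink \cite{LP} in the following form. A finite subgroup $M$ of $X$ either lies in a proper closed subgroup defined by equations of bounded degree, or satisfies $(X_\tau)'\leq M\leq X_\tau$ for a Steinberg endomorphism $\tau$. If $M<G$, the second case is that of a possibly twisted subfield subgroup, and $\tau$ has parameter $q_0\leq q^{1/2}$.

\begin{lemma}\label{lem:deform}
Let $L$ be a $\sigma$-stable Levi subgroup of $X$ with $S=Z(L)^\circ\neq1$, and let $x\in L\cap G$. For all but a proportion $O(q^{-1/2}\log q)$ of the elements $s\in S\cap G$, every overgroup of $z=xs$ has the form $K\cap G$, where $K$ is a proper closed subgroup containing $S$. In particular, $z$ dominates $x$.
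\end{lemma}

\begin{proof}
Let $T$ be a $\sigma$-stable maximal torus of $L$ containing the semisimple part $x_s$. Then $z_s=x_ss\in T$. Give the character lattice of $T$ its Euclidean structure.

Let $\chi$ be a character of length $O(q^{1/2})$ that is nontrivial on $S$. If $\chi$ has order $k$ on $S_\sigma$, then $k\chi|_S$ is a nonzero element of the image of $\sigma-1$ on the character lattice of $S$. Since $\sigma$ acts as $q$ times an isometry, we get $k\gg q^{1/2}$. Now $S\cap G$ has bounded index in $S_\sigma$, so $\chi(z_s)=1$ for only a proportion $O(q^{-1/2})$ of the elements $s$. It thus suffices to find $O(\log q)$ such characters, one of which kills $z_s$ whenever the conclusion fails. Let $M$ be an overgroup of $z$.

Suppose that $M\leq K$, with $K$ proper and defined by equations of bounded degree. Then $|K\cap G|=O(q^{\dim X-1})<|G|$, so $M=K\cap G$. By linear independence of characters, $K\cap T$ is an intersection of kernels of characters of bounded length. They all kill $z_s$, and if $S\nleq K$, one of them is nontrivial on $S$. There are only boundedly many characters of bounded length.

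Suppose instead that $M\leq X_\tau$. Then $z_s$ lies in a $\tau$-stable maximal torus, which is conjugate to $T$ in $C_X(z_s)$. So $z_s$ is fixed by an endomorphism $\theta$ of $T$ that acts on characters as $q_0$ times an isometry. There are $O(\log q)$ possibilities for $\theta$. Since $\theta-1$ is injective on characters, there is a simple root $\alpha$ such that $(\theta-1)\alpha$ is nontrivial on $S$. This character has length $O(q^{1/2})$ and kills $z_s$.
\end{proof}

We call $z$ a \emph{deformation} of $x$ along $S$. If $S$ is a maximal torus and $x=1$, we call $z$ \emph{generic}. Intersecting the translates of $K$ under $\sigma$, we may take $K$ to be $\sigma$-stable. So the overgroups of a generic element are parabolic or reductive of maximal rank, and contain its torus.

The maximal tori of a classical group are labelled by partitions, with signs in the symplectic and orthogonal cases. The overgroups of a generic element of $S$ are among the following (see \cite{KL,GMc}):
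\begin{itemize}
\item stabilizers of $S$-invariant subspaces;
\item stabilizers of decompositions into $S$-invariant summands of equal dimension, which in the presence of a form are nondegenerate and isometric, or two totally singular subspaces;
\item extension field subgroups in which $S$ is $\E$-linear;
\item $\Or^\epsilon$ in $\Sp(V)$ for $q$ even, where $\epsilon$ is the product of the signs.
\end{itemize}
In the third case $r$ divides every part, unless the subgroup is unitary in a symplectic or orthogonal group; then the negative parts are odd and the positive parts are even. In $\Sp(V)$ with $q$ even, the unitary subgroups and $\GL_m(q).2$ lie in $\Or^\pm$, so they are not maximal.

\subsection{Large rank: test elements}
Let $G$ be classical, with $V$ defined over a field of order $p^a$. Write $V=U\oplus U'$, an orthogonal sum if there is a form, with $0<\dim U\leq n/4$. Assume that the isometry group of $U'$ contains an irreducible Singer subgroup $C$; in the orthogonal case this means that $U'$ has sign $-$. Put $e=\dim U'$, and let $\Phi$ be the largest divisor of $p^{ae}-1$ coprime to all $p^i-1$ with $0<i<ae$.

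Let $h$ be an isometry of $U$, lying in the connected special orthogonal group in the orthogonal case. The determinant or spinor norm is surjective on $C$. So we can choose $s\in C$, of order divisible by $\Phi$, such that $z=h\oplus s$ lies in the quasisimple group. We call $z$ a \emph{test element}. In the linear case we only use $\dim U=1$ and a generator $s$ of $C$. The $z$-invariant subspaces are the spaces $W$ and $W\oplus U'$, where $W\leq U$ is $h$-invariant.

\begin{lemma}\label{lem:test}
If $n$ is large, every overgroup of a test element $z$ is reducible, or is $\Or^\pm$ in $\Sp(V)$ with $q$ even, or is an extension field subgroup in which $z$ is $\E$-linear. In the last case $U$ and $U'$ are $\E$-subspaces.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.1]{GM1} we have $\Phi>2e+1$. A power $g$ of $z$ has order $\Phi$, is trivial on $U$, and is irreducible on $U'$. By \cite[Theorem 2.2]{GM1}, which rests on \cite{GPPS}, an irreducible group containing $g$ in dimension $n>9$ contains a classical group on $V$, or normalizes a group over a subfield, or preserves an extension field structure. The definition of $\Phi$ excludes subfields. In the linear case no form is preserved up to scalars, because $s^{q-1}$ is irreducible on $U'$ and its order exceeds $q^{e/2}+1$.

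In the extension field case, $g$ has order prime to $r$, so it centralizes $\E$. Hence $\E$ preserves $U$ and $U'$. On $U'$, both $\E$ and $s$ lie in the field $\mathrm{End}_g(U')$. So $z$ induces the trivial automorphism on $\E$.
\end{proof}

A test element is \emph{clean} if none of its overgroups is an extension field subgroup. For symplectic and orthogonal $V$ with $n=2m$, we build $h$ from the following \emph{pieces}, each with a \emph{weight}:
\begin{itemize}
\item $k^-$ is irreducible of rank $k$, and has weight $k$;
\item $k^+$, for $k\geq3$ odd, is $J_1(f)\oplus J_1(f^*)$ with $\deg f=k$, and has weight $k$;
\item $k^+$, for $k$ even, is $J_2(f)$ with $f=f^*$ of degree $k$, and has weight $k/2$.
\end{itemize}
We write $[\pi_1,\dots,\pi_l]$ for a test element in which $h$ is the orthogonal sum of pieces $\pi_i$ with distinct irreducible factors. Its reducible overgroups are the stabilizers of sums of pieces, and the groups $P_k$ with $k^+$ a sum of positive pieces.

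In an orthogonal group, we say that $x$ \emph{realizes} this element if $x$ has mutually orthogonal invariant subspaces of types $\pi_1,\dots,\pi_l$, each positive one containing an invariant maximal totally singular subspace. A clean test element dominates every element that realizes it.

\begin{lemma}\label{lem:clean}
Suppose that $[\pi_1,\dots,\pi_l]$ lies in an extension field subgroup of degree $r$. If the subgroup is not unitary, then $r$ divides $m$ and every weight. If it is unitary, then each piece, and also $U'$, has type $k^-$ with $k$ odd or $k^+$ with $k\equiv2\pmod4$. In the unitary case $m$ is odd for $\Omega^-$ and even for $\Omega^+$.
\end{lemma}

\begin{proof}
Regard $U'$ as a further negative piece. The field $\E$ embeds in the endomorphism algebra of each piece. For a piece of weight $d$ with $f=f^*$, it therefore lies in $\F_{q^{2d}}$, on which the adjoint acts with fixed field $\F_{q^d}$. For the other pieces it embeds in $\F_{q^d}$, with $d$ odd. The conditions on the pieces follow. In the unitary case, the number of negative pieces is then congruent to $m$ modulo $2$.
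\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:counter}}
(1) Let $q=2^f\geq4$. By \cite[Table 8.14]{BHR}, the maximal subgroups of $\Sp_4(q)$ are
\[
P_1,\quad P_2,\quad \Or^+,\quad H=\Sp_2(q)\wr S_2,\quad \Or^-,\quad F=\Sp_2(q^2).2,
\]
together with subfield and Suzuki subgroups. A graph automorphism $\gamma$ interchanges $P_1$ with $P_2$, $\Or^+$ with $H$, and $\Or^-$ with $F$. In particular, every element lies in $H$ or in $F$.

Let $\mathcal A_1$ and $\mathcal A_2$ be the sets of regular elements in the tori of types $(1^+,1^-)$ and $(2^+)$. These tori are cyclic of order $q^2-1$, and $\gamma$ interchanges the two sets. Every element of $\mathcal A_1$ lies in $P_1$, $H$ and $\Or^-$.

Let $y$ be a neighbour of an element of $\mathcal A_1$. Since $y\notin P_1$, it has no eigenvalue in $\F_q$. Since $y\notin\Or^-$, it is not irreducible. Since $y\notin H$, it is not a sum of two blocks of rank one. Nor is it $J_2(\phi)$ with $\phi=\phi^*$ quadratic, because that class contains an element $(u,v)\mapsto(v,au)$ of $H$, for a suitable irreducible $a\in\Sp_2(q)$. Hence $y\in\mathcal A_2$. Applying $\gamma$, we see that no edge leaves $\mathcal A_1\cup\mathcal A_2$.

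Let $t\in\mathcal A_1$ have order $q^2-1$. Its overgroups are $P_1,H,\Or^-$, so $t\sim t^\gamma$ (this is Harper's edge \cite{Har}). Let $w$ have order $q^2+1$. Its overgroups are $\Or^-$ and $F$. The torus of type $(1^-,1^-)$ has regular elements, since $q\geq4$. They lie outside $\Or^-$, and so, applying $\gamma$, outside $F$. Thus $w$ is not isolated, and $t$ and $w$ lie in different components.

Finally, let $x\sim y$ with $y\in\Or^-$. If $y\in F$, then $w$ dominates $y$. Otherwise $y\in H$, and $y$ is not irreducible. As $y\in\Or^-$, this forces an eigenvalue in $\F_q$, so $t$ dominates $y$. Hence $x$ is adjacent to $w$ or to $t$, which proves (1).

(2) Let $x\in\Sp_6(2)$ have order $7$. Its overgroups are $\Or^+$, $P_3$, $G_2(2)$ and $\SL_2(8).3$ \cite{Atlas}. Write $\Phi_i$ for the cyclotomic polynomials, and consider the characteristic polynomial of a neighbour $y$ of $x$.

Unipotent elements lie in $P_3$. Elements with polynomial $\Phi_7$, $\Phi_3\Phi_5$, $\Phi_1^2\Phi_3^2$ or $\Phi_1^2\Phi_5$ lie in $\Or^+$; for the last two, note that a unipotent element of $\Sp_2(2)$ preserves forms of both signs. Those with polynomial $\Phi_9$ lie in $\SL_2(8)$, and those with polynomial $\Phi_3^3$ lie in $\SU_3(2)<G_2(2)$. So $y$ has polynomial $\Phi_1^4\Phi_3$, and lies in $P_1$, $N_1$ and $\Or^-$. A neighbour of $y$ lies in none of these, so it has polynomial $\Phi_7$ and is conjugate to $x$. Thus the component of $x$ consists of $x$ and its neighbours.

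Such neighbours exist. Let $y$ be the sum of an element of order $3$ of $\Sp_2(2)$ and an involution of $\Sp_4(2)\cong S_6$ lying in no conjugate of $\Or_4^-(2)\cong S_5$. Then $y\notin\Or^+$. Moreover $y^2$ has a $4$-dimensional fixed space, while elements of order $3$ in the other three overgroups of $x$ have fixed spaces of dimension at most $2$. So $y\sim x$.

Finally, an element of order $15$ has overgroups $\Or^+$ and $N_1$, so it is adjacent to an element of order $9$. This edge lies in another component. \qed

\subsection{Proof of Theorem \ref{thm:main}: exceptional groups}
Alternating groups are covered by \cite[Theorem 1.3]{Ga1}. So let $G$ be a large group of Lie type. Then either its rank is large, or its rank is bounded and $q$ is large.

\begin{proposition}
If $G$ is exceptional, then $\Xi(G)$ is connected with diameter at most $8$.
\end{proposition}

\begin{proof}
Unless $G$ is $G_2(3^f)$ or $F_4(2^f)$, some element has a single class of overgroups (\cite{Wei}; see \cite[Proposition 2.11]{GM1}), and Lemma \ref{lem:hub}(2) applies.

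For these two families, the reductive maximal subgroups of maximal rank are listed in \cite{Kle,LSS}. A regular unipotent element $u$ has order $9$, respectively $16$, and these subgroups have no element of that order. So $u$ is adjacent to every generic element whose torus lies in no proper parabolic subgroup. Call such elements \emph{elliptic}. It suffices to show that every edge $\{x,y\}$ has an endpoint within distance $2$ of an elliptic element.

An element lying in no proper parabolic subgroup is semisimple, so it is dominated by an elliptic element. We are therefore done if one endpoint lies in no proper parabolic subgroup. This happens, in particular, if the other endpoint lies in every maximal parabolic subgroup.

Let $G=G_2(3^f)$. There is one class of involutions, so some endpoint $x$ centralizes no involution. The centralizer of a nontrivial semisimple element has a central involution, unless it is a torus of order $q^2\pm q+1$. So $x$ is unipotent or lies in no proper parabolic subgroup, and we are done.

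Let $G=F_4(q)$ with $q$ even. The subgroups in question are $B=B_4(q)$ and $C=C_4(q)$; two classes $D,\tilde D$ of $D_4(q).S_3$; two classes $R,\tilde R$ of ${}^3D_4(q).3$; and the subgroups $A^\pm$ of type $A_2^\pm\tilde A_2^\pm$. A tilde indicates short roots. The graph automorphism interchanges $B$ and $C$, and preserves the class of $A^-$.

An elliptic element in the torus of order $q^4+1$ has overgroups $B$ and $C$ only. We may assume that neither endpoint is adjacent to it, so one endpoint lies in $B$ and the other in $C$. They do not both lie in $A^-$. By symmetry, we may assume that $x\in C$, $x\notin B$ and $x\notin A^-$.

Consider the blocks of $x$ in $C=\Sp_8(q)$. The subgroups $\Sp_4(q)\wr S_2$ and $\Sp_4(q^2).2$ of $C$ lie in conjugates of $B$, because the normalizer of the subsystem subgroup $B_2B_2$ lies in both $B_4$ and $C_4$. So the ranks of the blocks are $(4)$ or $(1,3)$.

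Suppose first that the largest block has its eigenvalues in $\F_q$. Then $x$ lies in a parabolic subgroup of $G$ whose Levi factor is a long $A_1$. Parabolic subgroups with conjugate Levi factors have the same permutation character, and every maximal Levi subgroup contains a long $A_1$. So $x$ lies in every maximal parabolic subgroup, and we are done.

Suppose now that it has no eigenvalue in $\F_q$. A semisimple block of rank $4$ lies in $\Sp_4(q^2)$. A nonsemisimple one has Jordan blocks of even size, so it is conjugate to an element $(u,v)\mapsto(v,au)$ of $\Sp_4(q)\wr S_2$. A block of type $3^-$ would place $x$ in $\SL_2(q)\times\GU_3(q)\leq A^-$. All these cases are excluded, so $x\in\SL_2(q)\times\GL_1(q^3)$. This group lies in $C$, in $\SL_2(q)\times\SL_2(q^3)\leq R$, in $A^+$, and in the parabolic subgroup $Q$ with Levi factor $A_1\tilde A_2$.

Let $\alpha$ and $\beta$ be the maps from $W(F_4)$ onto $S_3$ with kernels $W(D_4)$ and $W(\tilde D_4)$. The torus labelled by $w$ lies in the connected subgroup underlying $D$, $B$ or $R$ according as $\alpha(w)$ has order $1$, at most $2$, or $3$. The same holds for $\tilde D,C,\tilde R$ and $\beta(w)$.

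Let $z$ and $z'$ be generic in the tori labelled by Coxeter elements of $A_1\tilde A_2$ and of the long $D_4$. These tori have orders $(q+1)(q^3-1)$ and $(q+1)(q^3+1)$, and the orders of $(\alpha(w),\beta(w))$ are $(3,2)$ and $(1,3)$. Hence the overgroups of $z$ are among $C,R,A^+,Q$, while $z'$ is elliptic with overgroups among $B,D,\tilde R,A^-$. So $z$ dominates $x$, and $y\sim z\sim z'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: the easier classical groups}
In this subsection we use generic elements in bounded rank, and test elements in large rank.

\begin{proposition}
The graph $\Xi(G)$ is connected with diameter at most $6$ if $G$ is linear, unitary or odd-dimensional orthogonal, or $\POm^+_{2m}(q)$ with $m$ odd, or $\mathrm{PSp}_{2m}(q)$ with $q$ odd and $m$ odd or $m=2$.
\end{proposition}

\begin{proof}
Choose $z$ irreducible in $\SL_2$, $\SU_3$ and $\Sp_4$. Choose it with irreducible constituents of dimensions $1$ and $n-1$ in $\SL_n$ for $n\geq3$, in $\SU_n$ for $n$ even, and in $\Omega_{2m+1}$. Choose it of type $(1^-,(m-1)^-)$ in $\Sp_{2m}$ and $\Omega^+_{2m}$ for $m$ odd. In each case $z$ has a single class of overgroups, except that in $\SL_n$ it has the overgroups $P_1$ and $P_{n-1}$, which meet the same classes. So Lemma \ref{lem:hub}(2) applies.

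There remains $\SU_n(q)$ with $n\geq5$ odd. Let $M_k$ be the stabilizer of a nondegenerate $k$-space. Choose $z_1$ and $z_2$ irreducible on a nondegenerate $(n-2)$-space. On its complement, let $z_1$ have two nondegenerate eigenlines, and let the eigenlines of $z_2$ be singular (in large rank, use a transvection). Their overgroups are $M_1,M_2$ and $P_1,M_2$ respectively, so both are adjacent to an irreducible element.

Since $\GU_2(q)$ has no irreducible elements, an element of $M_2$ lies in $M_1$ or $P_1$, and so is dominated by $z_1$ or $z_2$. If neither endpoint of an edge lies in $M_2$, then an endpoint outside $M_1$ is adjacent to $z_1$. Now apply Lemma \ref{lem:hub}(1).
\end{proof}

We are left with $\Sp_{2m}(q)$ for $q$ even and $m\geq3$; with $\mathrm{PSp}_{2m}(q)$ for $q$ odd and $m\geq4$ even; with $\POm^-_{2m}(q)$ for $m\geq4$; and with $\POm^+_{2m}(q)$ for $m\geq4$ even.

\subsection{Proof of Theorem \ref{thm:main}: bounded rank}
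Here $m$ is fixed and $q$ is large. A signed partition in round brackets denotes a generic element of the corresponding torus.

Suppose that $x$ acts on a nondegenerate subspace $W$ as an element of the torus of type $1^-$ or $2^-$. Deforming along this torus gives an element $z$ that dominates $x$, agrees with $x$ on $W^\perp$, and is irreducible on $W$. We say that $z$ is obtained by \emph{deforming $x$ on $W$}. Every overgroup of $z$ contains an element $g$ that is trivial on $W^\perp$, with $g,g^2,\dots,g^n$ irreducible on $W$. Consequently:
\begin{quote}
(D) No overgroup of $z$ is $P_m$ or $\GL_m(q).2$. If $V$ is symplectic and $W$ is a plane, no overgroup of $z$ is a nonunitary extension field subgroup.
\end{quote}
Indeed, a totally singular subspace invariant under $g^2$ lies in $W^\perp$. In an extension field subgroup, $g^r$ is $\E$-linear, so $W$ is a nondegenerate $\E$-subspace.

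\begin{proposition}
In bounded rank, the remaining groups have connected graphs of diameter at most $9$.
\end{proposition}

\begin{proof}
Let $\{x,y\}$ be an edge.

\emph{Symplectic groups, $q$ odd.} The element $b=(1^+,(m-1)^-)$ has overgroups $P_1$ and $N_1$. Since $m$ is even, the overgroups of $w=(m^-)$ are nonunitary extension field subgroups. So $b\sim w$. Say $x\notin P_1$. Either $x\sim b$, or $x$ is irreducible on a nondegenerate plane. In the latter case, deforming $x$ on this plane gives $y\sim z\sim w$, by (D). So the diameter is at most $6$.

\emph{Symplectic groups, $q$ even.} We use the following elements and their overgroups:
\[
\begin{array}{ll}
a=(1^-,(m-1)^-): & \Or^+,\ N_1;\\
b=(1^+,(m-1)^-): & \Or^-,\ N_1,\ P_1;\\
w=(m^-): & \Or^-,\ \text{nonunitary extension field subgroups};\\
w'=(m^+): & \Or^+,\ P_m,\ \text{nonunitary extension field subgroups}.
\end{array}
\]
Thus $a\sim w$ and $b\sim w'$. Say $x\in\Or^+$ and $y\in\Or^-$. If $y\notin N_1$, then $y\sim a$. If $y$ lies in both $N_1$ and $P_1$, then $x\sim b$. Otherwise $y$ is irreducible on a nondegenerate plane, and we deform it to $z$. Then $x\sim z$, so $z\notin\Or^+$, and $z\sim w'$ by (D). Every vertex is therefore within distance $3$ of $w$ or $w'$. It remains to join $w$ to $w'$ by a path of length $3$.

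If $m\geq4$, let $c$ have blocks $J_2(f)$ and $J_1(g)\oplus J_1(g^*)$, where $f=f^*$ is quadratic and $g\neq g^*$ has degree $m-2$. Choose $g$ so that $c$ has nonzero trace. Then $c$ lies outside $\Or^-$, $N_1$ and $P_1$. It lies in no nonunitary extension field subgroup. Indeed, the trace would force it to be $\E$-linear, and then $J_2(f)$ would be an element of $\Sp_2(q^2)$ with distinct eigenvalues, hence semisimple. So $w\sim c\sim b\sim w'$.

If $m=3$, let $c=J_3(t-\lambda)\oplus J_3(t-\lambda^{-1})$ with $\lambda\in\F_q\setminus\{0,1\}$. Let $c'=(1^-,1^-,1^-)$, whose overgroups are $\Or^-$, $N_1$ and $\Sp_2(q)\wr S_3$. The element $c$ is a single block, has nonzero trace, and is not $\F_{q^3}$-linear. So $w\sim c\sim c'\sim w'$.

\emph{The groups $\POm^-_{2m}(q)$.} The element $b=(1^+,(m-1)^-)$ has overgroups $P_1$ and $N_1^+$. Say $x\notin P_1$. By Lemma \ref{lem:E}, either $x\sim b$ or $E_+\neq0$. In the latter case deform $x$ on $E_+$. The resulting $z$ lies outside $P_1$ and has no eigenvalue $1$, so $y\sim z\sim b$. The diameter is at most $6$.

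\emph{The groups $\POm^+_{2m}(q)$.} Let $b=(1^+,(m-1)^+)$. Its overgroups are $P_1$, $N_1^+$, and the subgroups $P_m$ and $\GL_m(q).2$. Let $c=(1^+,1^-,(m-2)^-)$. Its overgroups are $P_1$, $N_1^+$, $N_1^-$ and $N_2^-$, except that for $m=4$ the last is replaced by the subgroup $H$ of type $\Or_4^-(q)\wr S_2$.

Say $x\notin P_1$, and suppose that $x\in N_1^-$ or $x\in N_2^-$. Let $W=E_+$ if this is nonzero. Otherwise let $W$ be an invariant subspace of type $1^-$ or, if there is none, of type $2^-$; in the last case $x$ is irreducible on $W$. Deform $x$ on $W$. As before, $z$ lies outside $P_1$ and $N_1^+$, so $y\sim z\sim b$ by (D).

If $x$ lies in neither $N_1^-$ nor $N_2^-$, then $x\notin N_1^+$ by Lemma \ref{lem:E}. So $x\sim c$, unless $m=4$ and $x\in H$. For $m\geq6$, both $b$ and $c$ are adjacent to $(3^-,(m-3)^-)$, and the diameter is at most $8$.

Let $m=4$, and let $d=(2^-,2^-)$. Its overgroups are $H$ and nonunitary extension field subgroups of degree $2$, so $d\sim b$. Choose $v\in G$ of nonzero trace with blocks $J_2(f)$ and $J_1(g)\oplus J_1(g^*)$, where $f=f^*$ and $g\neq g^*$ are quadratic. Then $v$ lies outside $P_1$, $N_1^\pm$ and $N_2^-$, and by its trace it lies outside $H$. As in the symplectic case, it lies in no nonunitary extension field subgroup. So $c\sim v\sim d$.

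The class of the torus of $d$ is stable under triality. We may therefore apply all of this to each of the three $8$-dimensional modules $V_i$, with corresponding subgroups $P_1^{(i)}$ and $H^{(i)}$. Suppose that neither $x$ nor $y$ is within distance $3$ of $d$. Let $I(x)=\{i:x\notin P_1^{(i)}\}$, and define $I(y)$ in the same way.

If $i\in I(x)$, then $x\in H^{(i)}$, and on $V_i$ the element $x$ has no eigenvalue in $\F_q$ and no invariant subspace of type $1^-$. It has no cubic irreducible factor either, since such a factor and its reciprocal would leave an invariant anisotropic plane. So all $x$-invariant subspaces of $V_i$ have even dimension. Hence $x$ does not fix totally singular $4$-spaces from both families, which means that $|I(x)|\geq2$. The same applies to $y$.

Now $I(x)\cup I(y)=\{1,2,3\}$. A set $I(x)$ of size $3$ cannot occur: all blocks of $x$ on $V_i$ are positive, as there is none of type $1^-$ or $2^-$, so $x$ fixes a totally singular $4$-space. Hence both sets have size $2$, and they share some $i$. Then $x,y\in H^{(i)}$, a contradiction. So the diameter is at most $8$.
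\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: large rank}
Now $m$ is large and $q$ is arbitrary. When they exist in $G$, let $w$ be irreducible, and let $w'=J_1(f)\oplus J_1(f^*)$ with $f\neq f^*$ of degree $m$. Neither lies in a reducible overgroup of a test element.

\begin{proposition}
In large rank, the remaining symplectic groups have connected graphs of diameter at most $9$.
\end{proposition}

\begin{proof}
We first show that every edge has an endpoint adjacent to a clean test element. Suppose not. Then no endpoint is dominated by such an element.

If $q$ is odd, let $x$ be an endpoint outside $P_1$. The test element in which $h$ is a transvection of a plane is clean, with overgroups $P_1$ and $N_1$. So $x$ is irreducible on a nondegenerate plane.

If $q$ is even, let $x$ be the endpoint in $\Or^-$. The overgroups of $[1^-]$ are $\Or^+$ and $N_1$, so $x$ stabilizes a nondegenerate plane $W$. It is not unipotent on $W$, since otherwise it would also lie in $\Or^+$. If it were diagonalizable on $W$, the test element with $h=x|_W$ would be clean with overgroups $\Or^-,N_1,P_1$, and would dominate $x$. So again $x$ is irreducible on $W$.

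The element $[3^-,4^-,5^-]$ is clean, and for $q$ even it lies outside $\Or^-$. Hence $x$ has an invariant nondegenerate subspace of some rank $k$ with $3\leq k\leq12$. By Krull--Schmidt, a copy of the block of rank one lies in this subspace or in its complement. So $x$ has orthogonal invariant subspaces of ranks $1$ and $j$, for some $j\in\{k-1,k\}$. Now $[1^-,j^-]$ is clean by Lemma \ref{lem:clean} (recall that $m$ is even if $q$ is odd), and for $q$ even it lies in $\Or^-$ only. It therefore dominates $x$, a contradiction.

If $q$ is odd, all clean test elements are adjacent to $w$, and the diameter is at most $6$. If $q$ is even, each of those used above lies in just one of $\Or^\pm$, and so is adjacent to $w$ or $w'$. The path $w\sim[1^-]\sim[2^-,3^-]\sim w'$ gives the bound $9$.
\end{proof}

\begin{proposition}\label{prop:orth}
Let $G$ be $\POm^-_{2m}(q)$, or $\POm^+_{2m}(q)$ with $m$ even, and let $m$ be large. Then every edge has an endpoint adjacent to a clean test element or, in the plus case, to $[1^-]$ or $[2^-]$.
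\end{proposition}

This completes the proof of Theorem \ref{thm:main}. Indeed, clean test elements are adjacent to $w$ in the minus case and to $w'$ in the plus case. In the plus case $[2^-,3^+]$ and $[1^-,3^+]$ are clean, and they are adjacent to $[1^-]$ and $[2^-]$ respectively. So the diameter is at most $8$.

\begin{proof}
Suppose that there is a sequence of counterexamples $\{x,y\}$ with $m\to\infty$. Fix a nonprincipal ultrafilter, and understand every statement as holding for almost all terms. Call a subspace \emph{small} if its dimension is bounded. No endpoint is adjacent to a clean test element, and hence no endpoint realizes one.

Choose the notation so that $x\notin P_1$. Everything we prove about $x$ applies to $y$ if $y\notin P_1$. Decompose $x$ and $y$ into blocks, counting each nonzero $E_\pm$ of $x$ as one block of type $1^-$. Note that $x$ has no block of type $1^+$. The space $U$ of a test element has sign $+$ in the minus case, and sign $-$ in the plus case.

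\smallskip
\emph{Step 1: each endpoint has infinitely many small blocks.} For every $a$, the element $[a^-,(a+1)^-]$ or $[a^-,(a+1)^-,(a+2)^-]$ is clean. So each endpoint has a small invariant nondegenerate subspace of rank at least $a$. The claim follows from Krull--Schmidt.

From now on, all blocks considered are small. The pigeonhole principle gives:
\begin{quote}
$(*)$ Any infinite family of blocks has finite sums of type $b^+$, with $4\mid b$ and $b$ arbitrarily large.
\end{quote}
In particular, we can enlarge any negative block to a negative sum of large rank, avoiding finitely many given blocks. Let $\Sigma$ be the set of types of sums of blocks of $x$. By $(*)$ applied to $y$, the set $\Sigma$ cannot contain $k^+$ for all large even $k$.

\smallskip
\emph{Step 2: $E_+$ and $E_-$ are not both nonzero for $x$.} Suppose that they are. If $x$ has infinitely many positive blocks, then for suitable $b$ and $c$ divisible by $4$ it realizes the clean element $[1^-,b^+]$ or $[1^-,(c+1)^-,b^+]$, according to the case.

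Otherwise $x$ has infinitely many negative blocks. If one has even rank $a$, take the pieces $1^-$ and $a^-$. If all have odd rank, fix one, of rank $a$, other than $E_\pm$. Among the rest, choose $a$ blocks whose ranks are congruent modulo $a$. Their sum has type $(ka)^-$ with $k$ odd. Adding an invariant hyperbolic plane from $E_+\perp E_-$ gives type $(ka+1)^-$; take the pieces $a^-$ and $(ka+1)^-$. In the plus case add a third, large, negative piece. Either way $x$ realizes a clean test element, a contradiction.

It follows that every small invariant nondegenerate subspace of $x$ of even dimension has its type in $\Sigma$.

\smallskip
\emph{Step 3: a domination criterion.} Define
\[
\Gamma(1^-)=\{k^\epsilon:\epsilon=(-1)^k\},\quad \Gamma(2^-)=\{k^\pm:2\mid k\},\quad \Gamma(3^+)=\{k^\pm:3\mid k\}.
\]
These sets are closed under sums. Suppose that $x$ has a block of type $\beta\in\{1^-,2^-,3^+\}$ and a block of type $\beta'\notin\Gamma(\beta)$. By Lemma \ref{lem:clean}, any test element having $\beta$ and $\beta'$ among its pieces is clean. Since $x$ realizes no such element, the sum of these two blocks has the wrong sign for $U$, and $x$ has no further negative block with which to correct the sign.

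\smallskip
\emph{Step 4: the minus case.} Since $x$ is not adjacent to $[1^-,2^-]$, it has a block of some type $\beta\in\{1^-,2^-,3^+\}$.

Suppose that $x$ has at least two negative blocks. Then $\Sigma\subseteq\Gamma(\beta)$ by Step 3. If $\beta=3^+$, then $x\sim[1^-,4^-]$. If $\beta=1^-$ and $m$ is even, or $\beta=2^-$ and $m$ is odd, then $x$ realizes a clean element $[\beta,c^-]$. In the two remaining cases, let $k\geq6$ be even. Use $[2^-,(k-2)^-]$ if $\beta=1^-$ and $m$ is odd, and $[1^-,(k-1)^-]$ if $\beta=2^-$ and $m$ is even. This element is clean, and the only sum of its pieces that lies in $\Gamma(\beta)$ is $k^+$. So $k^+\in\Sigma$ for all such $k$, contrary to Step 1.

Suppose that $x$ has at most one negative block. Let $c$ be its rank, with $c=0$ if there is none, and let $d$ be the greatest common divisor of the ranks of the positive blocks. If $d\leq2$, choose positive blocks of distinct ranks with greatest common divisor $d$, and a further large positive sum as in $(*)$. The corresponding weights have no common prime divisor, so $x$ realizes a clean test element.

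If $d\geq3$, the positive types in $\Sigma$ have rank $0$ modulo $d$, and the negative types have rank $c$ modulo $d$. If $d\nmid c$, choose $a=2d\pm1$ with $a\not\equiv c\pmod d$; then $x\sim[(2d)^-,a^-]$. If $d\mid c$, then $x\sim[1^-,2^-]$ for $d\geq4$, and $x\sim[1^-,4^-]$ for $d=3$. This settles the minus case.

\smallskip
\emph{Step 5: the plus case, first reductions.} Let $\mathcal U$ and $\mathcal F$ be the families of unitary and of nonunitary extension field subgroups of degree $2$. By Lemma \ref{lem:clean}, applied to $[1^-]$ and $[2^-]$:
\begin{equation}\label{eq:AB}
\text{each endpoint lies in $N_1^-$ or in $\mathcal U$, and lies in $N_2^-$ or in $\mathcal F$.}
\end{equation}
Moreover, an element of $\mathcal U$ that lies in $P_1$ also lies in $P_2$, because the $\E$-line through a singular eigenvector is invariant and totally singular.

Let $[1^+,k^-]$ denote the test element whose first piece is the identity on a hyperbolic plane. It is clean. Indeed, the plane would have to be a nonunitary $\E$-line with $r=2$; this would force both $k$ and $m-k-1$ to be even. Hence:
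\begin{equation}\label{eq:dense}
\text{if $E_+=E_-=0$, then for every $k$ the set $\Sigma$ contains $k^-$ or $(k+1)^-$.}
\end{equation}
So $x$ has a block of type $\beta\in\{1^-,2^-\}$. We take $\beta=1^-$ if possible.

We claim that $\Sigma\subseteq\Gamma(\beta)$. Otherwise, by Step 3, $x$ has exactly two negative blocks, of types $\beta$ and $\beta'\notin\Gamma(\beta)$. If $\beta=1^-$, then $x$ realizes a clean element $[1^-,b^+]$ with $4\mid b$. If $\beta=2^-$, then every positive block has rank divisible by $4$, since $[2^-,b^+]$ is clean when $4\nmid b$. As $\beta'$ has odd rank, \eqref{eq:dense} then fails for $k=3$ or for $k=4$. This proves the claim.

In particular, if $\beta=1^-$, then $x\notin N_2^-$, and so $x\in\mathcal F$ by \eqref{eq:AB}.

\smallskip
\emph{Step 6: the plus case, $q$ odd.} Take $h$ unipotent with Jordan blocks of sizes $(3,1)$ on a space of type $2^-$, or $(5,1)$ on a space of type $3^-$. Both test elements are clean, since their Jordan blocks have multiplicity one. Apart from stabilizers of nondegenerate subspaces of odd dimension, their overgroups are $P_1,N_2^-$ and $P_1,P_2,N_3^-$ respectively.

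Suppose that $\beta=1^-$. The first test element shows that one of $E_\pm$ is nonzero. If $x$ is $\E$-linear in $\mathcal F$, then $E_+\perp E_-$ has even $\E$-dimension, because $m$ is even. If $x$ is not $\E$-linear, then an element $\iota\in\E$ with $\iota^q=-\iota$ interchanges $E_+$ and $E_-$. In both cases both spaces are nonzero, contrary to Step 2.

So $\beta=2^-$. The same would hold for $y$ if $y\notin P_1$, so $y\in P_1$. The second test element shows that $x\in P_2$. Hence $y\notin P_2$, so $y\notin\mathcal U$, and $y\in N_1^-$ by \eqref{eq:AB}.

Let $\lambda$ be the eigenvalue of a singular eigenvector of $y$, and let $E$ be the sum of the generalized eigenspaces for $\lambda^{\pm1}$. This space has even dimension, and has Witt index $1$ because $y\notin P_2$. So its type is $2^-$ or $1^+$. Suppose that it is $1^+$, and let $W$ be an invariant anisotropic plane. If $W$ is not orthogonal to $E$, then $\lambda=\pm1$ and $-\lambda$ is also an eigenvalue. Its generalized eigenspace contains no singular eigenvector, so it is an anisotropic plane, and we take it as $W$. Now $E\perp W$ has type $2^-$. In all cases $y\in N_2^-$, which is impossible since $x\in N_2^-$.

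\smallskip
\emph{Step 7: the plus case, $q$ even.} We first note the following. If $v\in\mathcal F$ has a block $J_j(f)$, where $f=f^*$ has degree $2d$ and $jd$ is odd, then $v$ has a second, isomorphic block. Indeed, $v$ is $\E$-linear, since it has a Jordan block of odd size. Over $\E$, the polynomial $f$ splits into two mutually reciprocal factors, and these have the same Jordan blocks.

Suppose that $\beta=1^-$. Then $x$ is $\E$-linear in $\mathcal F$. We have $E_+=0$, because in characteristic $2$ an $\E$-line is degenerate for the polar form. By the previous paragraph, $x\in P_2$. Since $x\in N_1^-$, we have $y\in\mathcal U$. As $y\notin P_2$, it follows that $y\notin P_1$. Also $y\notin N_1^-$. So, interchanging $x$ and $y$, we may assume that $\beta=2^-$.

Now $\Sigma\subseteq\Gamma(2^-)$, and \eqref{eq:dense} shows that $k^-\in\Sigma$ for every even $k$. So $y$ has no small invariant subspace of type $k^-$ with $k$ even. In particular $y\in\mathcal F$.

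We claim that $y$ lies in both $N_b^+$ and $P_b$ for some bounded $b$ divisible by $4$. If the generalized $1$-eigenspace of $y$ is not small, then $y\in P_k$ for every $k$, and the claim follows from $(*)$. Otherwise $y$ has infinitely many blocks without eigenvalue $1$. Each of them is positive, or is negative of odd rank and so has an isomorphic partner. This gives infinitely many mutually orthogonal positive subspaces, each containing an invariant maximal totally singular subspace. A suitable sum of them proves the claim.

The element $[1^-,b^+]$ is clean, with overgroups $N_1^-$, $N_b^+$, $N_{b+1}^-$ and $P_b$. The element $x$ avoids $N_b^+$ and $P_b$ because $y$ lies in them, and it avoids the other two because $\Sigma\subseteq\Gamma(2^-)$. So $x\sim[1^-,b^+]$. This is the final contradiction.
\end{proof}

\section{Some comments on the exceptions}

The two components of $\Xi(\Sp_4(2^f))$ come from two normal coverings, $\{\Or^+,\Or^-\}$ and its image under the graph automorphism. Every edge must separate both coverings, and in this group the two ways of doing so cannot be linked. The failure for $\Sp_6(2)$ is a small field phenomenon: $G_2(2)$ and $\SL_2(8).3$ together contain every class in $\Or^-$ that has no fixed vector. Our arguments do not decide whether other small groups behave in this way, and we have not tried to optimize the bound $9$.

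\begin{question}
Is $\Sp_6(2)$ the only finite simple group, other than the groups $\Sp_4(2^f)$, for which $\Xi(G)$ is disconnected?
\end{question}

\end{document}
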